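\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\renewcommand{\O}{\operatorname{O}}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{end}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\hi}{\hat{\imath}}
\newcommand{\hj}{\hat{\jmath}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\title{An elementary proof of the jellyfish decomposition\\ of modules of covariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

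\begin{document}

\begin{abstract}
Let $H$ be one of the complex groups $\GL(V)$, $\Sp(V)$, or $\O(V)$, acting on several vectors and covectors.
Erickson and Hunziker found Stanley decompositions of the resulting modules of covariants (of exterior type, for $\O(V)$), indexed by configurations of lattice paths and tableaux called jellyfish.
We give a short proof of their theorem that treats the three groups together.
Spanning follows from the pigeonhole principle, linear independence follows from the rearrangement inequality, and the jellyfish containing a given monomial is written down by a formula.
Beyond basic highest weight theory, we quote only Weyl's first fundamental theorem and the straightening of Young tableaux.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Modules of covariants}

Let $H$ be a complex classical group with defining representation $V$, and let $W$ be a sum of copies of $V$ and $V^*$.
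For an irreducible representation $U_\sigma$ of $H$, the equivariant polynomial maps $W \to U_\sigma$ form the \emph{module of covariants} $M_\sigma$.
Its ring of scalars $\C[W]^H$ is generated by quadratic contractions $f_{ij}$.
The main theorem of Erickson and Hunziker~\cite[Thm.~3.2]{EH}, restated in full as Theorem~\ref{thm:main} below, is the Stanley decomposition
\begin{equation}\label{eq:intro}
M_\sigma = \bigoplus_{(\F,T) \in \mathcal{J}(\sigma)} \C[f_{ij} : (i,j) \in \F] \, f_{\cor(\F)} \cdot \phi_T .
\end{equation}
Here $T$ is a semistandard tableau, and $\phi_T$ is a covariant built from it.
The set $\F$ comes from a family of disjoint lattice paths whose endpoints are dictated by $T$, and $\cor(\F)$ consists of certain turns of these paths.
The pair $(\F,T)$ is called a \emph{jellyfish}.

For $\GL(V)$ and $\Sp(V)$, the proof in~\cite{EH} passes through Howe duality and rests on the standard monomial theory developed in Jackson's thesis~\cite{Jackson}.
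For $\O(V)$, a substitute for that theory is derived from the second fundamental theorem and the straightening law of De Concini and Procesi.
In each case the standard monomials are then described by simplicial complexes, whose facets are determined and then shelled by means of EL-labelings.
We know of no other proof.
The one given here uses none of these tools.

\subsection*{The proof: a nontechnical overview}

Give a product $\big(\prod f_{ij}\big) \phi_T$ the weight
\[
\Big(\text{sum of the entries of $T$}, \ \textstyle\sum ij \Big),
\]
and compare weights lexicographically.
Each contraction is a sum over $k$ coordinates (or pairs of coordinates), which we regard as $k$ colors.
There are three steps.

\begin{itemize}
\item If $k+1$ factors and tableau entries are in a forbidden position, we antisymmetrize their indices.
The result is zero, because two of them must share a color, and this rewrites the product in terms of heavier ones.
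The smallest symplectic instance is the identity $f_{23} v_1 = f_{13} v_2 - f_{12} v_3$ for three vectors in the plane.

\item If the product belongs to a jellyfish, we give each path, together with the tableau row attached to it, its own color.
This singles out a monomial in the coordinates on $W$ that occurs in no heavier product, which leads to linear independence.

\item If there is no forbidden position, then the product belongs to exactly one jellyfish, whose paths are given by formula~\eqref{eq:rho}.
\end{itemize}

\subsection*{Earlier work}

The forbidden positions are those of Jackson's splits~\cite{Jackson}, in the form given to them in~\cite[\S4]{EH}.
Each of our three steps has a precedent for rings of invariants.
Antisymmetrizing along a monotone subsequence is a classical device; see Baik--Rains~\cite[\S8]{BR}, and see Bowman--Doty--Martin~\cite{BDM} for related bases.
In the orthogonal case, the relations that we obtain also appear in~\cite{EH}.
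The idea of deducing linear independence from a coloring by chains is taken from the work of Sturmfels--Sullivant~\cite{SS} on secant ideals.
Our paths are a truncated form of Viennot's shadow lines~\cite{Viennot}, which were applied to determinantal and Pfaffian rings in~\cite{HT,GK}.
What we add is a weight under which the first two arguments accommodate the tableau, along with a truncation that produces the endpoints and corners of a jellyfish directly.

\section{Classical invariant theory and rearrangements}

\subsection*{The functions $f_{ij}$}

For $H = \GL_k$, a point of $W = V^{*p} \oplus V^q$ consists of covectors $v_i^*$ with coordinates $y_{is}$ and vectors $v_j$ with coordinates $x_{sj}$.
For $H = \Sp_{2k}$ or $\O_k$, a point of $W = V^n$ consists of vectors $v_j$ with coordinates $x_{sj}$; in these cases we put $q \coloneqq n$ and define $y_{is}$ by the table below.
The index $s$ ranges over $[k] \coloneqq \{1, \ldots, k\}$, and is called the \emph{color} of $y_{is}$ and of $x_{sj}$.
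The contractions $f_{ij}$ are indexed by a set $\P \subset \mathbb{Z}^2$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}
\hline
H & (i,j) \in \P & y_{is} & f_{ij} \\ \hline
\GL_k & i \in [p], \ j \in [q] & y_{is} & v_i^*(v_j) = \sum_s y_{is} x_{sj} \\ \hline
\Sp_{2k} & 1 \leq i < j \leq n & x_{k+s,i} & \langle v_i, v_j \rangle = \sum_s (y_{js} x_{si} - y_{is} x_{sj}) \\ \hline
\O_k & 1 \leq -i \leq j \leq n & x_{s,-i} & \langle v_{-i}, v_j \rangle = \sum_s y_{is} x_{sj} \\ \hline
\end{array}
\]
For $\O_k$ we have negated the row index used in~\cite{EH}, so that paths will run southeast for all three groups.
Thus the \emph{row indices} are $[p]$, $[n]$, and $\{-n, \ldots, -1\}$ respectively, and the \emph{column indices} are $[q]$.
We also use the formulas for $f_{ij}$ outside $\P$.
Then $f_{ij} = -f_{ji}$ for $\Sp_{2k}$ and $f_{ij} = f_{-j,-i}$ for $\O_k$, and neither symmetry changes the product $ij$.
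For a multiset $D$ of points of $\P$, put $f_D \coloneqq \prod_{(i,j) \in D} f_{ij}$.

Weyl's \emph{first fundamental theorem} (\cite{Weyl}; see~\cite[\S5.2]{GW}) states that the polynomial $H$-invariants of any number of vectors and covectors are generated by their contractions.

\subsection*{Tableaux and the functions $\phi_T$}

For $\GL_k$, let $\sigma = (\sigma^+, \sigma^-)$ be a pair of partitions whose lengths $\ell^+$ and $\ell^-$ satisfy
\begin{equation}\label{eq:lengths}
\ell^+ + \ell^- \leq k,
\end{equation}
and let $U_\sigma$ have highest weight $(\sigma^+_1, \sigma^+_2, \ldots, -\sigma^-_2, -\sigma^-_1)$.
For $\Sp_{2k}$, let $U_\sigma$ have highest weight $\sigma$, a partition with at most $k$ parts.
For $\O_k$, let $\sigma = (1^m)$ with $0 \leq m \leq k$, and let $U_\sigma = \bigwedge^m V$.
In the last two cases we put $\sigma^- \coloneqq \sigma$ and take $\sigma^+$ to be empty, so that~\eqref{eq:lengths} always holds.

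A \emph{filling} $T = (T^+, T^-)$ places a column index in each box of $\sigma^+$ and a row index in each box of $\sigma^-$.
Let $\mathcal{T}(\sigma)$ be the set of fillings in which $T^+$ and $T^-$ are semistandard.
Define
\[
{\det}_T \coloneqq
\prod_{\substack{\text{columns } (i_1, \ldots, i_h) \\ \text{of } T^-}} \det [\, y_{i_a, b} \,]_{a,b \in [h]}
\ \cdot
\prod_{\substack{\text{columns } (j_1, \ldots, j_h) \\ \text{of } T^+}} \det [\, x_{k+1-b, j_a} \,]_{a,b \in [h]} .
\]
By~\eqref{eq:lengths}, the two products involve disjoint sets of colors.
The \emph{straightening of tableaux}~\cite[\S8.1]{Fulton}, applied to $T^+$ and $T^-$ separately, states that every $\det_T$ is a linear combination of functions $\det_{T'}$ with $T' \in \mathcal{T}(\sigma)$ having the same multiset of entries as $T$.

Let $Y$ be the tensor product with one factor $V$ for each box, except that for $\GL_k$ the boxes of $\sigma^-$ receive $V^*$.
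A filling $T$ defines a map $v_T \colon W \to Y$ by tensoring the vectors and covectors named by its entries.
The formula above reads $\det_T = \theta \circ v_T$, where $\theta \in Y^*$ is a tensor product of wedges of coordinate forms, one wedge for each column.
There are an equivariant surjection $\pi \colon Y \to U_\sigma$ and a nonzero $\lambda \in U_\sigma^*$ with $\theta = \lambda \circ \pi$.
Indeed, for $\O_k$ we take $\pi$ to be the wedge product.
For the other two groups, $\theta$ is a highest weight vector generating a copy of $U_\sigma^*$, and we take $\pi$ to be dual to the inclusion of this copy.
Set
\[
\phi_T \coloneqq \pi \circ v_T \in M_\sigma .
\]
Since $U_\sigma$ is irreducible, the map $\phi \mapsto \lambda \circ \phi$ is injective on $M_\sigma$.
It sends $f_D \phi_T$ to $f_D \det_T$, so we may compute with the latter.

The next lemma is well known (compare~\cite{Shmelkin}).
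We include the usual argument.

\begin{lemma}\label{lem:generate}
The products $f_D \phi_T$ with $T \in \mathcal{T}(\sigma)$ span $M_\sigma$.
\end{lemma}

\begin{proof}
By complete reducibility, each $\phi \in M_\sigma$ equals $\pi \circ \psi$ for an equivariant polynomial map $\psi \colon W \to Y$.
Take a variable linear form $\xi_B$ on the factor of $Y$ in each box $B$.
Then $(\bigotimes_B \xi_B)(\psi(w))$ is an invariant of $w$ and the $\xi_B$.
It is therefore a linear combination of products of contractions in which each $\xi_B$ occurs exactly once.

To obtain $\lambda \circ \phi = \theta \circ \psi$, we substitute coordinate forms for the $\xi_B$ and antisymmetrize within each column.
The forms placed in two different boxes contract to zero.
For $\GL_k$ this follows from~\eqref{eq:lengths}; for $\Sp_{2k}$ the forms span an isotropic subspace; and for $\O_k$ they are distinct members of an orthonormal basis.
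Thus in every surviving product, each $\xi_B$ is contracted with a component of $w$, and the product becomes $\pm f_D \det_T$ for some filling $T$.
Now straighten $T$.
\end{proof}

\subsection*{Rearrangements}

We need the rearrangement inequality together with its case of equality.
A pairing is regarded as a multiset of pairs.

\begin{lemma}\label{lem:rearrange}
\textup{(a)} Among the pairings of two multisets of integers of equal size, the sum of the products of the pairs is maximized only by pairing them in the same order, and minimized only by pairing them in opposite orders.

\textup{(b)} Among the splittings of one multiset of integers into unordered pairs, this sum is minimized only by the \emph{nested} splitting, which pairs the smallest element with the largest, and so on inward.
\end{lemma}

\begin{proof}
If $a<c$ and $b<d$, then $(ab + cd) - (ad + cb) = (c-a)(d-b) > 0$.
Hence any pairing other than the stated one can be improved by an exchange between two pairs.
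\end{proof}

\section{Main result: Stanley decompositions via jellyfish}

The constructions in this section are those of~\cite[\S3]{EH}; see Remark~\ref{rem:conventions}.

\subsection*{Uniform overview}

We draw $(i,j)$ in row $i$ and column $j$, and say that it lies on \emph{antidiagonal} $i+j$.
A \emph{path} moves by south steps $(1,0)$ and east steps $(0,1)$.
The points \emph{directly southwest} of $(i,j)$ are the points $(i+h, j-h)$ with $h \geq 1$.
Let $\delta(\P)$ consist of the points of $\P$ in column $q$, together with those in row $p$ if $H = \GL_k$.
For $H = \GL_k$, $\Sp_{2k}$, $\O_k$ respectively, we have $\#\delta(\P) = p+q-1$, $n-1$, $n$, and we put
\[
d_0 \coloneqq k+1, \quad 2k+2, \quad 0.
\]
Jellyfish are defined when $k < \#\delta(\P)$, which we assume until the statement of the theorem.
Let
\[
\A \coloneqq \{(i,j) \in \P : i+j \leq d_0\}, \qquad
\delta(\A) \coloneqq \{(i,j) \in \A : i+j = d_0 \text{ or } (i,j) \in \delta(\P)\}.
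\]
For a $k$-element set $\E \subseteq \delta(\P)$, let $\mathcal{F}_\E$ be the collection of sets
\[
\F = (\A \setminus \delta(\A)) \sqcup \bL_1 \sqcup \cdots \sqcup \bL_k,
\]
where the $\bL_s$ are disjoint paths in $\P$ from $\delta(\A)$ to $\E$.
A \emph{turn} of $\bL_s$ is a point that is followed on $\bL_s$ by a south step and is not preceded by one.
A turn is a \emph{corner} if some point of $\P$ directly southwest of it is missing from $\F$.
The set of corners is denoted by $\cor(\F)$.

For $T \in \mathcal{T}(\sigma)$, write $T^\pm_t$ for the $t$th entry in the first column of $T^\pm$.
We put $T^\pm_0 \coloneqq -\infty$, and $T^-_t \coloneqq \infty$ for $t > \ell^-$.
Define $\End(T) \coloneqq \{e_1, \ldots, e_k\}$, where
\begin{equation}\label{eq:end}
e_t \coloneqq \big(\min\{T^-_t, \hi_t\}, \, q\big) \quad (1 \leq t \leq k^-), \qquad
e_{k+1-u} \coloneqq (p, \hj_u) \quad (1 \leq u \leq k^+).
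\end{equation}
The splitting $k = k^- + k^+$ and the numbers $\hi_t$ and $\hj_u$ are as follows.

\subsection*{Details for the three groups}

\begin{itemize}
\item For $\Sp_{2k}$, let $k^+ = 0$.
Put $\hi_t = t$ if $t < 2k+2-n$, and $\hi_t = n - 2(k-t) - 1$ otherwise.

\item For $\GL_k$, let $k^+ = \max\{\ell^+, k-p\}$.
Put $\hj_u = u$ if $u \leq k-p$, and $\hj_u = T^+_u$ otherwise.
Put $\hi_t = t$ if $t \leq k-q$.
Otherwise put $\hi_t = p-q+j$, where $j$ is the $(k^- - t + 1)$st largest of the $q - k^+$ elements of $[q] \setminus \{\hj_1, \ldots, \hj_{k^+}\}$.

\item For $\O_k$, let $k^+ = 0$ and $\hi_t = t-k-1$.
\end{itemize}

In every case $\ell^\pm \leq k^\pm$.
The sequences $\hi_t$ and $\hj_u$ increase strictly, and $e_1, \ldots, e_k$ run clockwise along $\delta(\P)$.
For $\F \in \mathcal{F}_{\End(T)}$, we let $\bL_s$ be the path ending at $e_s$.
Disjoint paths cannot cross, so on each antidiagonal they appear from northeast to southwest in the order of their indices.

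For $\GL_k$ and $\Sp_{2k}$, call $s$ \emph{idle} if $(s, d_0 - s) \notin \P$.
The set $\delta(\A)$ then has exactly $k$ points: the points $(s, d_0-s)$ for non-idle $s$, and the points $e_s = (s,q)$ or $(p, d_0-s)$ for idle $s$.
Hence $\bL_s = \{e_s\}$ if $s$ is idle, and otherwise $\bL_s$ starts at $(s, d_0-s)$.
For $\O_k$, no index is idle.
In all cases, $\F$ consists of the points of $\P$ with $i+j < d_0$, together with the non-idle paths, and these start on antidiagonal $d_0$.

\begin{defi}[Jellyfish; {\cite[Def.~3.1]{EH}}]
The set of \emph{jellyfish of shape $\sigma$} is
\[
\mathcal{J}(\sigma) \coloneqq \{ (\F,T) : T \in \mathcal{T}(\sigma), \ \F \in \mathcal{F}_{\End(T)} \}.
\]
\end{defi}

\subsection*{Main result}

\begin{thm}[{Erickson--Hunziker~\cite[Thm.~3.2]{EH}}]\label{thm:main}
Let $U_\sigma$ be any irreducible rational representation of $H = \GL_k$ or $\Sp_{2k}$, or let $H = \O_k$ and $U_\sigma = \bigwedge^m V$ with $0 \leq m \leq k$.
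If $k < \#\delta(\P)$, then~\eqref{eq:intro} is a Stanley decomposition.
That is, the products $f_D \phi_T$, indexed by the triples $(\F,T,D)$ with
\[
(\F,T) \in \mathcal{J}(\sigma) \quad \text{and} \quad \cor(\F) \subseteq \supp D \subseteq \F,
\]
form a basis of $M_\sigma$.
If $k \geq \#\delta(\P)$, then all of the products $f_D \phi_T$ with $T \in \mathcal{T}(\sigma)$ form a basis, so that $M_\sigma = \bigoplus_{T} \C[f_{ij} : (i,j) \in \P] \, \phi_T$ is free over $\C[W]^H$.
\end{thm}

\begin{rema}\label{rem:conventions}
Apart from the negated indices for $\O_k$ and the signs of the $\phi_T$, our wording differs from that of~\cite{EH} in two places.

First, corners are defined there group by group.
For $\GL_k$ and $\Sp_{2k}$, starting points are excluded.
They are not corners for us either, since the points of $\P$ directly southwest of them lie in $\A \subseteq \F$.
For $\O_k$, every turn is declared to be a corner.
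This holds for us too: a turn of $\bL_s$ lies in a row $i < \hi_s$, so it has $-1-i > k-s$ points of $\P$ directly southwest of it, and only $k-s$ paths can cover them.

Second, for $\GL_k$ the rule $\hi_t = t$ is printed in~\cite{EH} for $t < k-q$.
We read this as $t \leq k-q$, which is the range used in the proof there.
This reading is forced, since $\hi_t$ is meant to be the lowest row in which $\bL_t$ can end, and $\bL_{k-q}$ is a single point.
\end{rema}

\section{Proof of Theorem~\ref{thm:main}}

A \emph{chain} is a set of points, any two of which are comparable in the componentwise order.

\begin{defi}
Fix $T \in \mathcal{T}(\sigma)$, and let $\bS \subseteq \P$.
\begin{itemize}
\item An \emph{obstruction} in $\bS$ consists of integers $0 \leq t \leq \ell^-$ and $0 \leq u \leq \ell^+$, together with $r = k+1-t-u$ points $(i_1,j_1), \ldots, (i_r,j_r) \in \bS$ such that
\[
T^-_t < i_1 < \cdots < i_r \quad \text{and} \quad j_1 > \cdots > j_r > T^+_u .
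\]
\item A \emph{coloring} of $\bS$ is a partition into possibly empty chains $\bS_1, \ldots, \bS_k$, such that $\bS_t$ lies in rows $\leq T^-_t$ for $1 \leq t \leq \ell^-$, and $\bS_{k+1-u}$ lies in columns $\leq T^+_u$ for $1 \leq u \leq \ell^+$.
\end{itemize}
We call $(D,T)$ \emph{unobstructed} if $\supp D$ has no obstruction, and \emph{colorable} if $\supp D$ has a coloring.
\end{defi}

For any filling $T$, let $\|T\|$ be the sum of its entries, and let $\|D\| \coloneqq \sum_{(i,j) \in D} ij$.
The \emph{weight} of $(D,T)$ is the pair $(\|T\|, \|D\|)$, and weights are ordered lexicographically.

\subsection*{Spanning}

\begin{lemma}\label{lem:span}
The products $f_D \phi_T$ with $(D,T)$ unobstructed span $M_\sigma$.
\end{lemma}

\begin{proof}
Straightening preserves weight, and there are finitely many products in each degree.
By Lemma~\ref{lem:generate}, it is therefore enough to write an obstructed product $f_D \det_T$ as a combination of products $f_{D'} \det_{T'}$ of the same degree and greater weight, where the $T'$ may be arbitrary fillings.

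Given an obstruction, mark its $r$ factors $f_{i_a j_a}$, the top $t$ boxes in the first column of $T^-$, and the top $u$ boxes in the first column of $T^+$.
These $k+1$ marked objects carry the indices
\[
T^-_1 < \cdots < T^-_t < i_1 < \cdots < i_r
\qquad \text{and} \qquad
T^+_1 < \cdots < T^+_u < j_r < \cdots < j_1 .
\]
Antisymmetrize $f_D \det_T$ in these marked occurrences of the indices.
For $\GL_k$ and $\O_k$, permute the two lists separately.
For $\Sp_{2k}$, where $u = 0$ and $i_r < j_r$, permute them as a single increasing list.

\emph{The resulting sum is zero.}
Expand the marked factors and the first-column determinants.
Each term assigns a color to each marked object, so two of these objects receive the same color $s$.
They cannot both be boxes, since the boxes of one column receive distinct colors, and $T^+$ and $T^-$ use disjoint sets of colors.
Thus one of them is a contraction, which contributes both a variable $y_{\bullet s}$ and a variable $x_{s \bullet}$.
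The other contributes a variable of at least one of these two kinds.
The term is therefore symmetric in two of the indices being antisymmetrized, and it cancels.

\emph{The original product is the only one of least weight in the sum.}
The marked boxes hold the smallest indices in their lists.
So a permutation that changes the set of indices in the marked boxes of $T^-$ or $T^+$ increases $\|T\|$.
Any other permutation preserves $\det_T$ up to sign, and pairs up the $i_a$ and $j_a$ anew.
If it changes the pairing, then it increases $\|D\|$, by Lemma~\ref{lem:rearrange}(a) for $\GL_k$ and $\O_k$, and by Lemma~\ref{lem:rearrange}(b) for $\Sp_{2k}$.
The remaining permutations are generated by exchanging two boxes in a column, exchanging two whole pairs, and (for $\Sp_{2k}$) reversing a pair.
Each of them, taken with its sign, contributes $+f_D \det_T$.
We can therefore solve for $f_D \det_T$.
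\end{proof}

\subsection*{Linear independence}

\begin{lemma}\label{lem:independent}
The products $f_D \phi_T$ with $(D,T)$ colorable are linearly independent.
\end{lemma}

\begin{proof}
For $T \in \mathcal{T}(\sigma)$, let $\m_T$ be the product of the diagonal terms of the determinants in $\det_T$.
It has a factor $y_{it}$ for each entry $i$ in row $t$ of $T^-$, and a factor $x_{k+1-u,j}$ for each entry $j$ in row $u$ of $T^+$.
Hence $\m_T$ determines $T$.
It is the leading monomial of $\det_T$ in the lexicographic order that lists the variables $y_{it}$ ($t \leq \ell^-$) by $t$ and then $i$, followed by the variables $x_{k+1-u,j}$ ($u \leq \ell^+$) by $u$ and then $j$.

Suppose there is a nontrivial linear relation.
Among the pairs occurring in it, choose $(D,T)$ of least weight, and subject to this, with $\m_T$ greatest.
A coloring splits $D$ into multisets $D_1, \ldots, D_k$.
Put
\[
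\m \coloneqq \m_T \prod_{s=1}^k \ \prod_{(i,j) \in D_s} y_{is} x_{sj} .
\]
Let $(D',T')$ occur in the relation.
Consider any way of obtaining $\m$ by multiplying a monomial $\m'$ of $\det_{T'}$ by one term from each factor of $f_{D'}$.

The monomial $\m'$ consists of $\sigma^-_t$ variables $y_{\bullet t}$ for each $t$, and $\sigma^+_u$ variables $x_{k+1-u, \bullet}$ for each $u$.
Their indices $\bullet$ add up to $\|T'\|$.
By the definition of a coloring, among the variables of each of these kinds in $\m$, those of $\m_T$ have the largest indices.
(For $\O_k$ we must also count $x_{tj} = y_{-j,t}$, but $-j \leq i$ for $(i,j) \in \P$.)
Hence $\|T'\| \leq \|T\|$, with equality only if $\m' = \m_T$.
By the choice of $(D,T)$, equality holds.

It follows that the terms of color $s$ taken from $f_{D'}$ pair up the same indices as $D_s$ does.
Since $D_s$ is supported on a chain, it is the unique pairing that maximizes $\sum ij$.
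For $\GL_k$ and $\Sp_{2k}$, this is Lemma~\ref{lem:rearrange}(a).
For $\O_k$ it is Lemma~\ref{lem:rearrange}(b), because along a chain the intervals $[-i,j]$ are nested.
Hence $\|D'\| \leq \|D\|$, and again equality holds by the choice of $(D,T)$.
So $D' = D$, and the terms taken from $f_{D'}$ are the $y_{is} x_{sj}$ with $(i,j) \in D_s$.

Now $(D',T')$ also has least weight, so $\m_{T'} \leq \m_T = \m' \leq \m_{T'}$, and thus $T' = T$.
Therefore $\m$ arises only from $f_D \det_T$.
There it arises at least once, and always with the same sign.
Its coefficient in the relation is nonzero, which is a contradiction.
\end{proof}

\subsection*{The jellyfish containing a monomial}

In this subsection, assume that $k < \#\delta(\P)$, and fix $T \in \mathcal{T}(\sigma)$.
We encode a path starting on antidiagonal $d_0$ by the function giving its row on each antidiagonal $d \geq d_0$.
Paths are then the integer-valued functions with increments $0$ or $1$, and so a pointwise minimum of paths is a path.
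We allow infinite paths, which leave $\P$.

Define the \emph{wall} $\gamma$ and its translates $\gamma_1 < \cdots < \gamma_k = \gamma$ by
\[
\gamma(d) \coloneqq
\begin{cases}
\lfloor (d-1)/2 \rfloor, & H = \Sp_{2k}, \\
\min\{d-1, p\} + \#\{u : p + \hj_u < d\}, & H = \GL_k, \\
-1, & H = \O_k,
\end{cases}
\qquad \gamma_s \coloneqq \gamma - k + s.
\]
These are paths, and no point of $\P$ on antidiagonal $d$ lies south of row $\gamma(d)$.
For $\Sp_{2k}$, the inequality $i \leq \gamma(i+j)$ is equivalent to $i<j$.
For $\Sp_{2k}$ and $\GL_k$ we have $\gamma_s(d_0) = s$.

\begin{lemma}\label{lem:wall}
If $t \leq k^-$ is not idle, then $\gamma_t$ steps east from $(\hi_t, q)$.
If $s = k+1-u > k^-$ is not idle, then $\gamma_s$ steps south from $(p, \hj_u)$.
\end{lemma}

\begin{proof}
For $\Sp_{2k}$ and $\O_k$, substitution gives $\gamma_t(\hi_t + n) = \gamma_t(\hi_t + n + 1) = \hi_t$.
For $\GL_k$, the second statement holds because $\gamma(p + \hj_u) = p+u-1$ and $\gamma(p + \hj_u + 1) = p+u$.
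For the first, write $\hi_t = p-q+j$ as in its definition.
All but $k^- - t$ of the numbers $j+1, \ldots, q$ are among the $\hj_u$, and $j$ is not.
So exactly $k-t-q+j$ of the $\hj_u$ are less than $j$, and $\gamma_t(p+j) = \gamma_t(p+j+1) = p-q+j$.
\end{proof}

\begin{lemma}\label{lem:exists}
If $\bS \subseteq \P$ has no obstruction, then $\cor(\F) \subseteq \bS \subseteq \F$ for some $\F \in \mathcal{F}_{\End(T)}$.
\end{lemma}

\begin{proof}
Points with $i+j < d_0$ lie in every $\F$, so we may assume that $\bS$ contains none of them.
Let $\bS^*$ consist of $\bS$ and the points $\tau_t \coloneqq (T^-_t, \, q+k+1-t)$ for $1 \leq t \leq \ell^-$, which lie east of $\P$.
The \emph{level} of $c \in \bS^*$ is the greatest length of a sequence in $\bS^*$ that ends at $c$, and in which each point is strictly south and strictly west of the one before.
Thus $\tau_t$ has level $t$, and every point of level $s+1$ has a point of level $s$ strictly northeast of it.
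We claim that
\begin{equation}\label{eq:level}
\text{for $0 \leq u \leq \ell^+$, every point of level $k+1-u$ lies in a column $\leq T^+_u$.}
\end{equation}
Indeed, a sequence of length $k+1-u$ begins with some number $t \leq \ell^-$ of the added points, and continues with $k+1-t-u$ points of $\bS$ south of row $T^-_t$.
If it ended east of column $T^+_u$, these points would form an obstruction.
Taking $u = 0$, we see that all levels are at most $k$.

For $c = (i,j)$, let $\eta_c(d) \coloneqq \max\{i, d-j\}$.
This is the path that runs east to $c$ and then south forever.
For $s \in [k]$, define
\begin{equation}\label{eq:rho}
\rho_s \coloneqq \min \big( \{\gamma_s\} \cup \{ \eta_c : c \in \bS^* \text{ has level } s \} \big).
\end{equation}
If $c'$ is strictly northeast of $c$, then $\eta_{c'} < \eta_c$.
Hence $\rho_1 < \cdots < \rho_k \leq \gamma$, and these paths are disjoint.

\emph{Starting points.}
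For $\O_k$ we have $-n \leq \rho_s(0) \leq -1$.
For the other groups, a point of level $s$ lies in a row $\geq s$, so $\rho_s(d_0) = s$.
Thus $\rho_s$ starts in $\delta(\A)$ unless $s$ is idle, in which case it starts south or east of $\P$ and never meets $\P$.

\emph{Endpoints.}
Let $t \leq k^-$ be non-idle.
The path $\rho_t$ reaches column $q+1$ as soon as one of the paths in~\eqref{eq:rho} does.
Now $\gamma_t$ does so in row $\hi_t$ by Lemma~\ref{lem:wall}, and $\eta_{\tau_t}$ does so in row $T^-_t$ (if $t \leq \ell^-$), while the others never do.
By~\eqref{eq:end}, $\rho_t$ steps east from $e_t$.

Next let $s = k+1-u > k^-$ be non-idle.
Then $k-p < u \leq \ell^+$, so $\hj_u = T^+_u$.
By~\eqref{eq:level}, the paths $\eta_c$ in~\eqref{eq:rho} never pass east of column $\hj_u$.
So $\rho_s$ agrees with $\gamma_s$ while $\gamma_s$ is in that column, and by Lemma~\ref{lem:wall} it steps south from $e_s$.

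Since $\rho_s \leq \gamma$, it follows that for non-idle $s$, the part of $\rho_s$ inside $\P$ is a path $\bL_s$ from $\delta(\A)$ to $e_s$.
Together with $\bL_s = \{e_s\}$ for idle $s$, these paths define an element $\F \in \mathcal{F}_{\End(T)}$.

\emph{We have $\bS \subseteq \F$.}
Let $c = (i,j) \in \bS$ have level $s$, and put $d = i+j$.
Let $s'$ be the least index $\geq s$ with $\gamma_{s'}(d) \geq i$; it exists because $\gamma_k(d) \geq i$.
No point $c'$ of level $s'$ is strictly northeast of $c$, so each such point has $\eta_{c'}(d) \geq i$.
Hence $\rho_{s'}(d) \geq i$.
The value $i$ is attained in~\eqref{eq:rho} by $\eta_c$ if $s' = s$, and by $\gamma_{s'}$ otherwise.
So $c$ lies on $\rho_{s'}$.

\emph{We have $\cor(\F) \subseteq \bS$.}
Let $c$ be a corner on $\bL_s$, lying on antidiagonal $d$.
If $\rho_s(d) = \gamma_s(d)$, then $\rho_{s'}(d) = \gamma_{s'}(d)$ for all $s' \geq s$.
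These paths would cover every point of $\P$ directly southwest of $c$, which is impossible for a corner.
So $\rho_s(d) = \eta_{c'}(d)$ for some $c'$ of level $s$.
Since $\rho_s \leq \eta_{c'}$ and $\rho_s$ leaves $c$ by a south step, so does $\eta_{c'}$.
Thus $c'$ lies weakly north of $c$ in the same column, and in particular $c' \in \bS$.
If $d = d_0$, this forces $c = c'$.
If $d > d_0$, then $\rho_s$ enters $c$ by an east step, hence so does $\eta_{c'}$, and again $c = c'$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $\F, \F' \in \mathcal{F}_{\End(T)}$ satisfy $\cor(\F) \subseteq \F'$ and $\cor(\F') \subseteq \F$, then $\F = \F'$.
\end{lemma}

\begin{proof}
For non-idle $s$, let $\rho_s$ and $\rho'_s$ encode the $s$th paths of $\F$ and $\F'$.
These two functions have the same domain and the same final value.
By symmetry, it suffices to show that $\rho_s \geq \rho'_s$ for all $s$.

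Otherwise, take the least $s$ such that $\rho_s(d) < \rho'_s(d)$ for some $d$.
This inequality persists when we move forward along an east step of $\rho_s$, or backward along a south step, and it fails at the endpoint.
So we may assume that the point $c$ of $\rho_s$ on antidiagonal $d$ is a turn.
Directly southwest of $c$, the set $\F$ has one point for each path of index $> s$ that meets this antidiagonal.
The set $\F'$ has a point there for each of the same indices, and also one for $s$.
Hence $c$ is a corner of $\F$, and so it lies on some $\rho'_{s'}$, necessarily with $s' < s$.
But then $\rho_{s'}(d) < \rho_s(d) = \rho'_{s'}(d)$, contradicting the choice of $s$.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $k < \#\delta(\P)$.
The products listed in the theorem span $M_\sigma$ by Lemmas~\ref{lem:span} and~\ref{lem:exists}.
No pair $(D,T)$ is listed twice, by Lemma~\ref{lem:unique}.
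Given a jellyfish $(\F,T)$, assign color $s$ to $\bL_s$ and to the points of $\A \setminus \delta(\A)$ in row $s$, which lie due west of the start of $\bL_s$.
The points of color $s$ form a chain with greatest element $e_s$.
By~\eqref{eq:end} and the inequality $\hj_u \leq T^+_u$, this is a coloring of $\F$, and it restricts to a coloring of any subset.
So the listed products are linearly independent by Lemma~\ref{lem:independent}.

Suppose that $k \geq \#\delta(\P)$.
By Lemmas~\ref{lem:generate} and~\ref{lem:independent}, it suffices to color all of $\P$, for each $T \in \mathcal{T}(\sigma)$.
Give color $t$ to the $t$th row of $\P$ from the top.
Since the first column of $T^-$ increases strictly, this is a coloring, provided that $p + \ell^+ \leq k$ in the case $H = \GL_k$.
In the remaining case we have $\ell^+ \geq k-p+1 \geq q$, and we instead give color $k+1-u$ to column $u$.
These colors exceed $\ell^-$ by~\eqref{eq:lengths}, and $u \leq T^+_u$, so this is a coloring.
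\end{proof}

\end{document}
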